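\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{p}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{nt}[te]{Notation}

\newcommand{\nz}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qz}{\mathbb{Q}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\bb}{\mathcal{B}}

\begin{document}

\title{Extreme Sofic Representations by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} P\u aunescu proved that a diffuse sofic representation is an extreme point exactly when its commutant acts ergodically on the invariant sets. We give a short proof. Both properties turn out to say that the commutant can move every invariant set of measure $1/2$ onto its complement.

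\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of \cite{Pa3}: the class of a sofic representation $\Theta:G\to\ee^\omega$ is extreme in $Sof(G,\ee^\omega)$ if and only if $\Theta'\cap\ee^\omega$ acts ergodically on $\Theta'\cap A^\omega$. Two steps account for most of the original argument, and both can be avoided.

The first is the comparison of the cut-downs $\Theta_p$ and $\Theta_q$ by two arbitrary commuting projections of equal trace. It needs a calculus of cutting and amplifying. It also needs a cancellation law, taken from the metric theory of convex-like structures, to pass from $[\Theta_p]=[\Theta_q]$ to $[\Theta_{1-p}]=[\Theta_{1-q}]$. We only compare a set of measure $1/2$ with its own complement. An isomorphism between the two, together with its inverse, is already defined on the whole space, so nothing is left to cancel. Such sets suffice to detect ergodicity, because every smaller invariant set lies inside one of them.

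The second is the construction of an element of the commutant from a maximal family of partial conjugacies, by an infinite gluing lemma. We minimise an overlap instead, and a single swap shows that the minimum is zero.

From earlier papers we take only the convex structure itself, without which the theorem cannot be stated. Everything else is proved here. We fix a free ultrafilter $\omega$ on $\nz$ and a countable group $G=\{g_1,g_2,\ldots\}$.

\subsection{The spaces $Hom(N,R^\omega)$ and $Sof(G,P^\omega)$}

The subject begins with Brown \cite{Br}, who put a convex-like structure on the classes of embeddings $\pi$ of a separable $II_1$ factor $N$ into $R^\omega$. He showed that $[\pi]$ is extreme precisely when $\pi(N)'\cap R^\omega$ is a factor. Capraro and Fritz \cite{Ca-Fr} realised all such structures as convex subsets of Banach spaces. P\u aunescu constructed the analogue $Sof(G,P^\omega)$ for permutations in \cite{Pa2}, and proved that ergodicity of the commutant on the whole Loeb space implies extremality. The equivalence studied here came in \cite{Pa3}. Later work on faces, by Atkinson \cite{At} and by Munteanu and P\u aunescu \cite{Mu-Pa}, also rests on cut-downs. We know of no other proof of the equivalence.

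The closest argument to ours is that of \cite[Theorem 2.10]{Pa2}, which already splits a representation into two equal parts and matches them, by a maximal family, to obtain extremality. Our contribution is to run both directions through one condition on halves, and to replace the maximal family by a minimiser. The tools have precedents. Lemma \ref{basic}(2) and Proposition \ref{exchange} are the easiest cases of Theorem 3.7 and Proposition 4.3 of \cite{Pa3}, the latter modelled on \cite[Proposition 3.3.4]{Br}. Lemma \ref{enlarge} is a form of the diffuseness in \cite[Lemma 3.15]{Pa3}. Swapping two disjoint sets is a classical device in full groups, also used in \cite[Proposition 4.6]{Pa3}.

\section{The full group and its ultrapower}

Let $X=[0,1)$ carry the Lebesgue measure $\mu$. Let $\ee$ be the full group of the relation $x-y\in\qz$. It consists of the measurable bijections $u$ of $X$ with $u(x)-x\in\qz$, taken modulo null sets, and it preserves $\mu$. Put $d_H(u,v)=\mu\{x:u(x)\neq v(x)\}$ and $Tr(u)=1-d_H(u,Id)$. The ultrapower $\ee^\omega$ is the group of sequences $u=(u_k)$ in $\ee$, two sequences being identified when $\lim_{k\to\omega}d_H(u_k,v_k)=0$. We set $Tr(u)=\lim_{k\to\omega}Tr(u_k)$.

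Let $A=L^\infty(X,\mu)$. The projections of the von Neumann algebra $A^\omega$ form a complete Boolean algebra $\bb$, whose elements we call \emph{sets}. A set is a sequence $P=(P_k)$ of measurable subsets of $X$, two sequences being identified when $\lim_{k\to\omega}\mu(P_k\Delta Q_k)=0$. Its measure is $\mu(P)=\lim_{k\to\omega}\mu(P_k)$, so $P=\emptyset$ means $\mu(P)=0$. The group $\ee^\omega$ acts by $uP=(u_kP_k)$, which is $upu^*$ in operator notation. We say that $u$ and $v$ \emph{agree on} $P$ if $\mu\{x\in P_k:u_k(x)\neq v_k(x)\}\to0$ along $\omega$.

\begin{nt}
A \emph{half} is a set of measure $1/2$, for example $L=[0,1/2)$. For $u,v\in\ee$ and rational $\lambda\in(0,1)$, let $u\oplus_\lambda v\in\ee$ act as the affinely rescaled copy of $u$ on $[0,\lambda)$, and of $v$ on $[\lambda,1)$. We write $\oplus$ for $\oplus_{1/2}$ and apply it coordinatewise in $\ee^\omega$.
\end{nt}

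\begin{lemma}\label{basic}
\begin{enumerate}
\item Every half is carried onto $L$ by an element of $\ee^\omega$.
\item The map $(u,v)\mapsto u\oplus v$ is an isomorphism of $\ee^\omega\times\ee^\omega$ onto the stabiliser of $L$, and $Tr(u\oplus v)=\frac12(Tr(u)+Tr(v))$.
\item If $S\in\bb$, $w\in\ee^\omega$ and $S\cap wS=\emptyset$, then some $s\in\ee^\omega$ agrees with $w$ on $S$, with $w^{-1}$ on $wS$, and with $Id$ elsewhere.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By approximation, a half has a representative $(H_k)$ in which each $H_k$ is the union of exactly half of the dyadic intervals of some length. Permute these intervals by translations.

(2) The map is a morphism, and $d_H(u\oplus v,u'\oplus v')=\frac12(d_H(u,u')+d_H(v,v'))$ gives injectivity and the trace formula. Suppose $wL=L$. Replace $w_k$ by its first return map to $L$ on $L$, and by its first return map to $L^c$ on $L^c$. This changes $w_k$ only on $L\Delta w_k^{-1}L$, so it does not change $w$. The new $w_k\in\ee$ preserves $L$ exactly, hence has the form $u_k\oplus v_k$.

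(3) Replacing $S_k$ by $S_k\setminus w_kS_k$, we can assume that $S_k\cap w_kS_k=\emptyset$. Let $s_k$ be $w_k$ on $S_k$, $w_k^{-1}$ on $w_kS_k$, and the identity elsewhere.
\end{proof}

\section{The convex set of diffuse sofic representations}

\begin{de}
A \emph{(diffuse) sofic representation} is a morphism $\Theta:G\to\ee^\omega$ whose trace vanishes on $G\setminus\{e\}$. We write $\Theta(g)=(\theta_k(g))_k$. The space $Sof(G,\ee^\omega)$ consists of the classes $[\Theta]$ under conjugation by $\ee^\omega$. For $\lambda\in[0,1]$, choose rationals $\lambda_k\in(0,1)$ tending to $\lambda$ and set
\[\lambda[\Theta_1]+(1-\lambda)[\Theta_2]=\big[\,g\mapsto(\theta_{1,k}(g)\oplus_{\lambda_k}\theta_{2,k}(g))_k\,\big].\]
\end{de}

This is the convex structure of \cite[Section 2.2]{Pa2} and \cite[Section 4]{Pa3}: the class on the right depends only on $\lambda,[\Theta_1],[\Theta_2]$, and the usual rules for convex combinations hold. Those papers write the operation with permutation matrices, as $(\Gamma\otimes1_r)\oplus(\Delta\otimes1_s)$. This is $\oplus_{r/(r+s)}$ once a permutation of $n$ points is made to permute $n$ equal subintervals of $X$.

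The only rules we need are commutativity, $\frac12y+\frac12y=y$, and
\begin{equation}\label{double}
\lambda y+(1-\lambda)z=\tfrac12\big(2\lambda y+(1-2\lambda)z\big)+\tfrac12z\qquad(0<\lambda<\tfrac12).
\end{equation}
In matrix form all three are evident. For instance, \eqref{double} only says that $r$ copies of $\Gamma$ and $r+2s$ copies of $\Delta$ can be grouped as $r$ copies of $\Gamma$ with $s$ of $\Delta$, followed by $r+s$ more of $\Delta$.

A point $x$ is \emph{extreme} if $x=\lambda y+(1-\lambda)z$ with $0<\lambda<1$ forces $y=z=x$. The following fact is familiar. We include its proof to show that no cancellation is involved.

\begin{lemma}\label{midpoint}
If $x=\frac12y+\frac12z$ always implies $y=z$, then $x$ is extreme.
\end{lemma}
\begin{proof}
By hypothesis, both ends of any segment with midpoint $x$ equal $x$. Let $x=\lambda y+(1-\lambda)z$, where we may assume $0<\lambda<\frac12$. By \eqref{double}, $z=x$ and $x=2\lambda y+(1-2\lambda)z$. Keep doubling the weight of $y$ until it lies in $[\frac12,1)$. Then the hypothesis, or the same step with $y$ and $z$ exchanged, gives $y=x$.
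\end{proof}

\section{Extreme points}

\subsection{The action on invariant sets}

\begin{nt}
For a sofic representation $\Theta$, let $C_\Theta=\Theta'\cap\ee^\omega$ be the centraliser of $\Theta(G)$. Let $\bb_\Theta$ be the algebra of $\Theta(G)$-invariant sets, that is, of projections in $\Theta'\cap A^\omega$. The action $\gamma(\Theta)$ of $C_\Theta$ on $\Theta'\cap A^\omega$ is \emph{ergodic} if $\emptyset$ and $X$ are the only sets in $\bb_\Theta$ fixed by $C_\Theta$.
\end{nt}

\begin{p}\label{exchange}
Let $\Theta=\Theta_1\oplus\Theta_2$. Then $[\Theta_1]=[\Theta_2]$ if and only if $uL=L^c$ for some $u\in C_\Theta$.
\end{p}
\begin{proof}
Let $\tau(x)=x+\frac12\pmod 1$. By Lemma \ref{basic}(2), the elements carrying $L$ onto $L^c$ are those of the form $u=\tau(v\oplus w)$. Conjugation by $\tau$ exchanges the two summands, so
\[u\Theta u^{-1}=w\Theta_2w^{-1}\oplus v\Theta_1v^{-1}.\]
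If this equals $\Theta$, then $v\Theta_1v^{-1}=\Theta_2$. Conversely, given such a $v$, take $w=v^{-1}$.
\end{proof}

\begin{lemma}\label{enlarge}
Every $P\in\bb_\Theta$ with $\mu(P)\leqslant\frac12$ is contained in a half $H\in\bb_\Theta$.
\end{lemma}
\begin{proof}
The displacements $\theta_k(g)(x)-x$ are rational. So there is an integer $n_k\geqslant1$ such that, for $x$ outside a set of measure $1/k$, they lie in $\frac1{n_k}\zz$ for $g=g_1,\ldots,g_k$. At such $x$, these maps preserve the fractional part $\{n_kx\}$. Hence the sets
\[Y_t=\big(\{x\in X:\{n_kx\}<t\}\big)_k,\qquad 0\leqslant t\leqslant1,\]
belong to $\bb_\Theta$. They increase with $t$ and $\mu(Y_t)=t$. Thus $\mu(P\cup Y_t)$ moves continuously from $\mu(P)$ to $1$, and equals $\frac12$ for some $t$. Take $H=P\cup Y_t$.
\end{proof}

\begin{lemma}\label{minimum}
For any $H\in\bb$, the function $u\mapsto\mu(uH\cap H)$ attains its infimum on $C_\Theta$.
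\end{lemma}
\begin{proof}
This is the usual diagonal argument. Let $m$ be the infimum, and choose $u^j\in C_\Theta$ with $\mu(u^jH\cap H)<m+1/j$. The set $F_j$ of those $k$ for which
\[\mu(u^j_kH_k\cap H_k)<m+1/j\quad\text{and}\quad d_H\big(u^j_k\theta_k(g_i),\theta_k(g_i)u^j_k\big)<1/j\ \text{ for all }i\leqslant j\]
belongs to $\omega$. Let $j(k)$ be the largest $j\leqslant k$ with $k\in F_j$, or $1$ if there is none. Then $j(k)\to\infty$ along $\omega$, so $u=(u_k^{j(k)})_k$ lies in $C_\Theta$ and $\mu(uH\cap H)\leqslant m$.
\end{proof}

\subsection{The main result}

\begin{te}[$(1)\Leftrightarrow(3)$ is Theorem 4.8 of \cite{Pa3}]
For a sofic representation $\Theta:G\to\ee^\omega$ the following are equivalent:
\begin{enumerate}
\item $[\Theta]$ is an extreme point of $Sof(G,\ee^\omega)$;
\item for every half $H\in\bb_\Theta$ there is $u\in C_\Theta$ with $uH=H^c$;
\item the action $\gamma(\Theta)$ is ergodic.
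\end{enumerate}
\end{te}
\begin{proof}
None of the conditions changes when $\Theta$ is conjugated.

$(1)\Rightarrow(2)$. By Lemma \ref{basic}(1) we may assume $H=L$. By Lemma \ref{basic}(2), $\Theta=\Theta_1\oplus\Theta_2$ for two morphisms $\Theta_1,\Theta_2$, which are sofic representations because traces are non-negative. Extremality gives $[\Theta_1]=[\Theta_2]$, and Proposition \ref{exchange} provides $u$.

$(2)\Rightarrow(1)$. If $[\Theta]=\frac12[\Theta_1]+\frac12[\Theta_2]$, we may assume $\Theta=\Theta_1\oplus\Theta_2$. Then $L\in\bb_\Theta$, so $[\Theta_1]=[\Theta_2]$ by Proposition \ref{exchange}. Now apply Lemma \ref{midpoint}.

$(2)\Rightarrow(3)$. Let $P\in\bb_\Theta$ be fixed by $C_\Theta$. Passing to the complement if necessary, assume $\mu(P)\leqslant\frac12$. By Lemma \ref{enlarge}, $P$ lies in a half $H\in\bb_\Theta$. With $u$ as in (2), we also have $P=uP\subset uH=H^c$. Hence $P=\emptyset$.

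$(3)\Rightarrow(2)$. By Lemma \ref{minimum}, choose $u\in C_\Theta$ minimising $\mu(uH\cap H)$. The invariant sets
\[P=uH\cap H\qquad\text{and}\qquad Q=(uH\cup H)^c\]
have the same measure, since $H$ is a half. Suppose this measure is positive. The supremum of the sets $wP$, for $w\in C_\Theta$, is non-empty, invariant and fixed by $C_\Theta$, so it equals $X$. Therefore $S=P\cap w^{-1}Q$ is non-empty for some $w\in C_\Theta$.

The invariant sets $S\subset P$ and $wS\subset Q$ are disjoint. Let $s$ swap them as in Lemma \ref{basic}(3). On each of the three invariant sets $S$, $wS$ and $(S\cup wS)^c$, the element $s$ agrees with an element of $C_\Theta$, so $s\in C_\Theta$. Now $suH=(uH\setminus S)\cup wS$, whence $suH\cap H=P\setminus S$. This contradicts the minimality of $u$. So $P=Q=\emptyset$, that is, $uH=H^c$.
\end{proof}

\begin{thebibliography}{Mu-Pa}

\bibitem[At]{At} S. Atkinson, \emph{Minimal faces and Schur's Lemma for embeddings into $R^{\mathcal U}$}, arXiv:1608.08189.

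\bibitem[Br]{Br} N. P. Brown, \emph{Topological dynamical systems associated to $II_1$-factors}, Adv. Math. 227 (2011), 1665--1699.

\bibitem[Ca-Fr]{Ca-Fr} V. Capraro, T. Fritz, \emph{On the axiomatization of convex subsets of Banach spaces}, Proc. Amer. Math. Soc. 141 (2013), 2127--2135.

\bibitem[Mu-Pa]{Mu-Pa} R. B. Munteanu, L. P\u aunescu, \emph{On the Krein--Milman theorem for the space of sofic representations}, Groups Geom. Dyn. 20 (2026), 381--401.

\bibitem[Pa2]{Pa2} L. P\u aunescu, \emph{A convex structure on sofic embeddings}, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1112.2195.

\bibitem[Pa3]{Pa3} L. P\u aunescu, \emph{Convex structures revisited}, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1402.5688. Statement numbers refer to the arXiv text.

\end{thebibliography}

\end{document}
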